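# A short proof of the Gaussian limit theorem for Stiefel and Grassmann manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shioya and Takatsu proved that the rescaled Stiefel manifold of $n$-frames in $\mathbb R^N$, $\mathbb C^N$ or $\mathbb H^N$ converges weakly, in Gromov's sense, to the infinite-dimensional Gaussian space when $n$ grows somewhat more slowly than $N^{1/3}$. We prove this theorem, with its projective and Grassmann versions, directly from the definition of weak convergence. The proof needs one elementary matrix inequality and one second moment. Replacing the second moment by a net argument gives the range $n=o(N)$, which we show is exact for Stiefel manifolds.

## 1. Introduction

### Setting

Let $F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $\beta=\dim_{\mathbb R}F$, and let $U(N)$ be the $F$-unitary group. The space $M_{N,n}$ of $N\times n$ matrices over $F$ is a real Euclidean space, with inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(A^*B)$ and Frobenius norm $\|\cdot\|$. Write $\Gamma_{N,n}$ for this space with its standard Gaussian measure. The Stiefel manifold
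$$V_{N,n}=\{Q\in M_{N,n}:Q^*Q=I\}$$
carries the Frobenius distance and the Haar measure, which is its unique left $U(N)$-invariant probability measure.

For a metric measure space $X$, let $tX$ denote $X$ with distances multiplied by $t$. If a compact group $G$ acts isometrically on $X$, then $X/G$ carries the distance $d(\bar x,\bar y)=\min_g d(x,gy)$ and the push-forward measure.

Let $1\le n=n_N\le N$. We treat three cases together, each specified by a group $G$ and a fixed integer $k$.

| Case | $G$ | $k$ |
|---|---|---|
| Stiefel | trivial | $1$ |
| Projective Stiefel | $U(1)$, acting by left scalar multiplication | $1$ |
| Grassmann and flag ($n$ constant) | a closed subgroup of $U(n)$, acting on the right | $n$ |

The Grassmann manifold corresponds to $G=U(n)$. For large $N$ put
$$r_N=\sqrt{\beta N-1},\qquad X_N=r_N\,(V_{N,n_N}/G),$$
and let
$$\mathcal P=\text{the box closure of }\{Y: Y\prec\Gamma_{l,k}/G\text{ for some }l\}.$$
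The order $\prec$, the box distance and weak convergence are recalled in §2. In the Stiefel case, $\mathcal P$ is by definition the infinite-dimensional Gaussian space $\Gamma^\infty$. In the other cases it is, again by definition, the corresponding quotient of that space.

### Previous results

Shioya [6] found the limits of spheres and projective spaces. Shioya and Takatsu [7, Theorems 1.1 and 1.2] proved that $X_N$ converges weakly to $\mathcal P$ for Grassmann manifolds with $n$ fixed. They proved the same for Stiefel and projective Stiefel manifolds under the condition
$$\sup_N\Big(2\log n_N-\frac c4\sqrt{N/n_N^3}\Big)<\infty\quad\text{for some }c\in(0,1).\tag{$*$}$$
They left open what happens without $(*)$. Numbering in [7] refers to the 2015 arXiv version; the journal version also treats flag manifolds.

Recently Cacciatori, Shioya, Ursino and Yokota [1] determined the limits of the classical groups by moment comparison and heat-semigroup methods. They quote [7], with the range $n=o(N^{1/3})$, as the known result for Stiefel manifolds. I know of no other proof of that result.

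### Results

**Theorem 1.** *In each of the three cases, if $n_N^2/N\to0$, then $X_N$ converges weakly to $\mathcal P$.*

This contains both main theorems of [7]. Indeed, under $(*)$ the inequality $n_N^3>N$ bounds $n_N$, and hence $N$. So $n_N^3\le N$ for all large $N$.

**Theorem 2.**

*(a) The conclusion of Theorem 1 holds whenever $n_N/N\to0$.*

*(b) Conversely, if $r_NV_{N,n_N}$ converges weakly to $\Gamma^\infty$, then $n_N/N\to0$.*

The main contribution is the short proof of Theorem 1 in §3. Theorem 2, which to my knowledge is new, is proved separately in §4.

### What is simplified

We keep the idea of [7] of pushing the Gaussian measure forward by the polar factor. In [7], this map is restricted to matrices whose columns have nearly equal lengths and are pairwise nearly orthogonal. The measure of that set is estimated column by column (§§3.1, 3.3). The Lipschitz constant is then controlled by a perturbation inequality, a nonlinear Gram–Schmidt recursion and a matching of parameters (§§4.2, 4.4).

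We use instead the set $\{Z:Z^*Z\ge s^2I\}$. There, $s$ times the polar factor is the nearest-point projection onto a *convex* set, the convex hull of $\{sQ:Q\in V_{N,n}\}$. It is therefore 1-Lipschitz by the usual argument (Lemma 3). The set has almost full measure by Chebyshev's inequality (Lemma 4). These two lemmas replace all the estimates just listed.

We also avoid two results quoted in [7]: the compactness and metrization theorem for pyramids, and Watson's limit theorem [9].

The individual tools are classical. In particular, the inequality in Lemma 3 is due to Li [3] over $\mathbb C$ and was extended to $\mathbb H$ in [7]. We prove it here for all three fields at once.

## 2. Definitions

We follow [2, 5]. An *mm-space* is a complete separable metric space with a Borel probability measure, identified with the support of that measure. We write $Y\prec X$ if some 1-Lipschitz map $X\to Y$ pushes $\mu_X$ to $\mu_Y$.

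A *parameter* of $X$ is a Borel map $[0,1)\to X$ that pushes Lebesgue measure to $\mu_X$. Every mm-space has one. The *box distance* $\square(X,Y)$ is the infimum of those $\varepsilon$ for which there are parameters $\varphi,\psi$ of $X,Y$ and a Borel set $J\subset[0,1)$ of measure at least $1-\varepsilon$ with
$$|d_X(\varphi(a),\varphi(b))-d_Y(\psi(a),\psi(b))|\le\varepsilon\qquad(a,b\in J).$$
It is a metric on isomorphism classes of mm-spaces.

The sequence $X_N$ *converges weakly* to $\mathcal P$ if the following two conditions hold.

- **(W1)** Every $Y\in\mathcal P$ is the box limit of some sequence $Y_N\prec X_N$.
- **(W2)** If $Y_N\prec X_N$ and $\square(Y_N,Y)\to0$ along a subsequence, then $Y\in\mathcal P$.

We use two immediate consequences of the definition of $\square$.

**Coupling.** If $\xi,\eta$ are random points of a complete separable metric space $S$ and $\mathbb P(d(\xi,\eta)>\varepsilon)\le\varepsilon$, then
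$$\square\big((S,\operatorname{law}\xi),(S,\operatorname{law}\eta)\big)\le2\varepsilon.\tag{1}$$
To see this, take a parameter $(\varphi,\psi)$ of the joint law on $S\times S$, and let $J=\{d(\varphi,\psi)\le\varepsilon\}$.

**Scaling.** For $0<t<1$,
$$\square(tX,tY)\le\square(X,Y),\qquad\text{and}\qquad \lim_{t\uparrow1}\square(tX,X)=0.\tag{2}$$
For the limit, take $\varphi=\psi$ and let $J$ be the preimage of a large ball.

From linear algebra we use the spectral theorem: a Hermitian matrix over $F$ is unitarily diagonalizable with real eigenvalues (for $\mathbb H$, see [10, Corollary 6.2]). We write $A\ge cI$ if all eigenvalues of $A$ are at least $c$. Multiplication by a unitary matrix, on either side, is a real-linear isometry of $M_{N,n}$. Hence it preserves the Gaussian measure, and $\langle A,B\rangle=\sum_j\langle Av_j,Bv_j\rangle$ whenever $v_1,\dots,v_n$ are the columns of a unitary matrix.

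## 3. Proof of Theorem 1

For $Z\in M_{N,n}$ of rank $n$, define the polar factor
$$\Phi(Z)=Z(Z^*Z)^{-1/2}\in V_{N,n}.$$
It satisfies $\Phi(UZW)=U\Phi(Z)W$ for unitary $U$ and $W$. In particular it commutes with $G$. A standard Gaussian matrix $Z$ has rank $n$ almost surely, and its law is left $U(N)$-invariant. Hence $\Phi(Z)$ is Haar distributed.

**Lemma 3.** *If $s>0$, $Z^*Z\ge s^2I$ and $Z'^*Z'\ge s^2I$, then*
$$s\,\|\Phi(Z)-\Phi(Z')\|\le\|Z-Z'\|.$$

*Proof.* Put $Q=\Phi(Z)$ and $Q'=\Phi(Z')$. Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $(Z^*Z)^{1/2}$, with eigenvalues $\lambda_j\ge s$. Then $Zv_j=\lambda_jQv_j$, and $Qv_j$ and $Q'v_j$ are unit vectors. Therefore
$$\langle Z-sQ,\;Q-Q'\rangle=\sum_j(\lambda_j-s)\big(1-\langle Qv_j,Q'v_j\rangle\big)\ge0.$$
By symmetry, $\langle Z'-sQ',Q'-Q\rangle\ge0$. Adding the two inequalities gives
$$s\|Q-Q'\|^2\le\langle Z-Z',Q-Q'\rangle\le\|Z-Z'\|\,\|Q-Q'\|.\qquad\blacksquare$$

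**Lemma 4.** *Let $Z$ be standard Gaussian in $M_{N,n}$. If $n^2/N\to0$, then*
$$\|r_N^{-2}Z^*Z-I\|_{\rm op}\to0\quad\text{in probability}.\tag{3}$$

*Proof.* Each entry of $Z^*Z-\beta NI$ is a sum of $N$ independent centred terms. Each term has mean square modulus $2\beta$ on the diagonal and $\beta^2$ off it. Thus
$$\mathbb E\Big\|\frac{Z^*Z}{\beta N}-I\Big\|^2=\frac{2n}{\beta N}+\frac{n(n-1)}N\le\frac{2n^2}N.$$
Now use Chebyshev's inequality, $\|\cdot\|_{\rm op}\le\|\cdot\|$, and $r_N^2/(\beta N)\to1$. ∎

### Proof of (W1)

By the triangle inequality, it suffices to treat a dense subset of $\mathcal P$. So let $f:\Gamma_{l,k}/G\to Y$ be 1-Lipschitz and measure preserving.

For $N\ge l$, let $\pi(A)$ be the top-left $l\times k$ block of a matrix $A$. The map $\pi$ is 1-Lipschitz and commutes with $G$. Hence
$$X_N\to Y,\qquad \bar Q\mapsto f\big(\overline{r_N\pi(Q)}\big)$$
is 1-Lipschitz. Let $Y_N\prec X_N$ be the metric space $Y$ with the push-forward measure.

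By invariance, the first $k$ columns of a Haar distributed $Q$ are Haar distributed in $V_{N,k}$. So if $Z$ is standard Gaussian in $M_{N,k}$, then $r_N\pi(Q)$ has the law of
$$r_N\pi(\Phi(Z))=\pi(Z)\,(r_N^{-2}Z^*Z)^{-1/2}.$$
Here $\pi(Z)$ is standard Gaussian in the fixed space $M_{l,k}$. The second factor tends to $I$ in probability, by Lemma 4 with $n=k$. Hence $r_N\pi(\Phi(Z))-\pi(Z)\to0$ in probability. Since $f$ is 1-Lipschitz and $f(\overline{\pi(Z)})$ has law $\mu_Y$, inequality (1) gives $\square(Y_N,Y)\to0$.

### Proof of (W2)

Let $f_N:X_N\to Y_N$ be 1-Lipschitz and measure preserving, with $\square(Y_N,Y)\to0$ along a subsequence. Fix $t\in(0,1)$, and consider the $G$-invariant set
$$E_N=\{A\in M_{N,n}:A^*A\ge t^2r_N^2I\}.$$
Apply Lemma 3, with $s=tr_N$, to the pairs $A,gA'\in E_N$ and minimize over $g\in G$. This shows that
$$h:E_N/G\to tY_N,\qquad h(\bar A)=f_N\big(\overline{\Phi(A)}\big)$$
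is 1-Lipschitz.

Embed the separable space $tY_N$ isometrically in $\ell^\infty$. Extend each coordinate of $h$ by McShane's formula [4],
$$\tilde h_i(x)=\inf_{y\in E_N/G}\big(h_i(y)+d(x,y)\big).$$
This gives a 1-Lipschitz extension $\tilde h:\Gamma_{N,n}/G\to\ell^\infty$. Its image and $tY_N$ lie in a common closed separable subset $S$. Let $Y_N'$ be $S$ with the push-forward measure under $\tilde h$.

Then $Y'_N\prec\Gamma_{N,n}/G$, and so $Y_N'\in\mathcal P$. Indeed, in the first two cases stacking the columns identifies $\Gamma_{N,n}/G$ with $\Gamma_{Nn,1}/G$, and in the third case $n=k$.

Let $Z$ be standard Gaussian in $M_{N,n}$. The random points $f_N(\overline{\Phi(Z)})$ and $\tilde h(\bar Z)$ of $S$ have the laws of $tY_N$ and $Y_N'$, respectively. They coincide when $Z\in E_N$. By (1), (2) and (3), along the subsequence,
$$\square(tY,Y_N')\le\square(Y,Y_N)+2\,\mathbb P(Z\notin E_N)\to0.$$
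Since $\mathcal P$ is closed, $tY\in\mathcal P$. Letting $t\uparrow1$ and using (2) gives $Y\in\mathcal P$. This completes the proof of Theorem 1. ∎

## 4. The exact range

This section is not needed for the theorems of [7].

### Proof of Theorem 2(a)

The growth of $n_N$ entered §3 only through (3). It therefore suffices to prove (3) when $n/N\to0$. We use the standard net argument (see [8]).

Regard $A=(\beta N)^{-1}Z^*Z-I$ as a symmetric operator on $F^n=\mathbb R^{\beta n}$. Let $T$ be a maximal $\frac14$-separated subset of the unit sphere. Comparing volumes gives $|T|\le9^{\beta n}$. Every unit vector $u$ lies within $\frac14$ of some $v\in T$, and then $|\langle u,Au\rangle-\langle v,Av\rangle|\le\frac12\|A\|_{\rm op}$. Hence
$$\|A\|_{\rm op}\le2\max_{v\in T}|\langle v,Av\rangle|=2\max_{v\in T}\Big|\frac{\|Zv\|^2}{\beta N}-1\Big|.$$

For a unit vector $v$, the vector $Zv$ is standard Gaussian in $\mathbb R^{\beta N}$. A standard normal variable $g$ satisfies
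$$\mathbb Ee^{\lambda(g^2-1)}=e^{-\lambda}(1-2\lambda)^{-1/2}\le e^{2\lambda^2}\qquad(|\lambda|\le\tfrac14).$$
For $0<\varepsilon<1$, the exponential Markov inequality with $\lambda=\pm\varepsilon/8$ and a union bound give
$$\mathbb P(\|A\|_{\rm op}>\varepsilon)\le2\cdot9^{\beta n}e^{-\beta N\varepsilon^2/32}\to0.$$
This proves (3). ∎

### Proof of Theorem 2(b)

The idea is that moving the first column of a frame forces the other columns to move too. For $n=N$, this effect is used in [1, Lemma 3.2].

Suppose that $X_N=r_NV_{N,n}$ converges weakly to $\Gamma^\infty$, but that $n/N\to\alpha>0$ along a subsequence. We work along that subsequence.

*Step 1: an improved Lipschitz bound.* Write $Q=(q,R)$ and $Q'=(q',R')$ for two points of $V_{N,n}$, where $q,q'$ are the first columns. Put $x=q-q'$, and let $\Pi=RR^*$, an orthogonal projection. Since $R^*q=R'^*q'=0$, we have $R^*x=(R'-R)^*q'$. Thus $\|\Pi x\|=\|R^*x\|\le\|R-R'\|$, and
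$$\|Q-Q'\|^2=\|x\|^2+\|R-R'\|^2\ge\|x-\Pi x\|^2+2\|\Pi x\|^2.$$
Let $e$ be the first basis vector of $F^N$. By Cauchy–Schwarz,
$$\langle e,x\rangle^2\le\big(\|e-\Pi e\|^2+\tfrac12\|\Pi e\|^2\big)\big(\|x-\Pi x\|^2+2\|\Pi x\|^2\big).$$
With $b(Q)=\|\Pi e\|^2=\sum_{j=2}^n|Q_{1j}|^2$, we obtain
$$|\operatorname{Re}Q_{11}-\operatorname{Re}Q'_{11}|^2\le\big(1-\tfrac12b(Q)\big)\|Q-Q'\|^2.\tag{4}$$

*Step 2: a limit of variance greater than 1.* A Haar distributed $Q$ has the law of the first $n$ columns of a Haar unitary matrix. The first row of that matrix has the law of $g/\|g\|$, with $g$ standard Gaussian in $F^N$. By the law of large numbers, $b(Q)\to\alpha$ in probability, and $r_N\operatorname{Re}Q_{11}\to\mathcal N(0,1)$ in law.

Choose $\sigma>1$ with $\sigma^2(1-\alpha/2)<1$. By (4), the function $\sigma r_N\operatorname{Re}Q_{11}$ is 1-Lipschitz on the subset $\{\sigma^2(1-b/2)\le1\}$ of $X_N$, whose measure tends to 1. Its McShane extension to $X_N$ is 1-Lipschitz and converges in law to $\mathcal N(0,\sigma^2)$. By (1), applied to the quantile coupling, and (W2),
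$$Y:=(\mathbb R,\mathcal N(0,\sigma^2))\in\Gamma^\infty.$$

*Step 3: the contradiction.* Choose $Y_j$, each dominated by a finite-dimensional standard Gaussian space, with $\square(Y_j,Y)<\varepsilon_j<1$ and $\varepsilon_j\to0$. Let $\varphi_j,\psi_j,J_j$ be as in the definition of $\square(Y_j,Y)$, and put
$$u_j(y)=\inf_{a\in J_j}\big(\psi_j(a)+d_{Y_j}(y,\varphi_j(a))\big).$$
Then $u_j$ is 1-Lipschitz on $Y_j$, and $|u_j\circ\varphi_j-\psi_j|\le\varepsilon_j$ on $J_j$. So $u_j\to\mathcal N(0,\sigma^2)$ in law.

By the Gaussian Poincaré inequality, a 1-Lipschitz function of a standard Gaussian vector has variance at most 1. Hence $\operatorname{Var}u_j\le1$. Variance is lower semicontinuous under convergence in law, so $\sigma^2\le1$, a contradiction. ∎
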